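\documentclass[12pt,journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{myfact}{Fact}

\begin{document}
\title{Fan-out raises the noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact thresholds for computation with noisy Boolean gates have been found for formulas, and circuits have been conjectured to have the same thresholds. We show that circuits can tolerate strictly more noise, in two models. First, let 2-input AND gates fail with probability $\epsilon$ and PARITY gates with probability $\tau>0$. We prove that the threshold on $\epsilon$ for formulas is exactly $\beta_2=(3-\sqrt7)/4\approx 8.856\%$, however small $\tau$ is. Circuits exceed it as soon as $\tau\le 5.9\%$, and they approach $1/6$ as $\tau\to0$. Second, let every gate be stuck at an unknown value with probability $\delta$. Then formulas of any fixed fan-in fail for $\delta\ge1/2$, while circuits of fan-in $k$ tolerate $\delta=1-(1+o(1))\sqrt{\pi/(2k)}$. The conjecture for 2-input gates with $\tau=\epsilon$ remains open.
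\end{abstract}

\section{Introduction}
\label{sec:intro}
As the components of a computer shrink, they become more likely to make occasional mistakes. Redundancy can compensate for this, but only while the mistakes are rare enough. The error rate at which reliable computation stops being possible is called the \emph{noise threshold}.

There are two ways to use a noisy intermediate result several times. One can compute it afresh for each use, so that the copies err independently, or one can compute it once and pass on the same value. A \emph{formula} can only do the first, and a \emph{circuit} can do both.\footnote{Section \ref{sec:defs} contains the definitions.} Independent errors are easier to outvote, so it is tempting to believe that the second option is useless for tolerating noise. We ask whether that is so.

The subject began with von Neumann \cite{vN}. Pippenger \cite{P} proved the first upper bound on the threshold for formulas, and Feder \cite{F} extended it to circuits. Evans and Schulman \cite{ES99} improved it, showing that circuits of fan-in $k$ and noise $\epsilon$ need $k(1-2\epsilon)^2\ge1$. For formulas the exact threshold was found by Hajek and Weller \cite{HW} for $k=3$ and by Evans and Schulman \cite{ES03} for all odd $k$; it satisfies $k(1-2\epsilon)^2\to\pi/2$. For $k=2$, Evans and Pippenger \cite{EP} showed that NAND formulas compute every function when
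$$\epsilon<\beta_2=(3-\sqrt7)/4 .$$
Unger \cite{U} proved that no formula of 2-input gates does better, and conjectured the same for circuits.

Shutty, Wootters and Hayden \cite{SWH} gave AND gates and PARITY gates separate noise rates $\epsilon$ and $\tau$, a model that arises in the study of nonlocal correlations \cite{B}. They showed that formulas fail for $\epsilon>1/6$ and $\tau>0$, and conjectured that circuits do too. In support they observed that no class of gates was known for which circuits beat such a bound for formulas.

We give such a class, by finding the exact threshold for formulas in their model.

\begin{mytheorem}
\label{the:formulas}
Let $\Delta,\tau>0$. Suppose that $f$ is computed with bias $\Delta$ by a formula of fan-in at most 2, in which AND-type gates have noise at least $\beta_2$ and PARITY-type gates have noise at least $\tau$. Then the number of bits on which $f$ depends is bounded in terms of $\Delta$ and $\tau$.
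\end{mytheorem}

The case $\tau=\beta_2$ is the theorem of \cite{U}. By \cite{EP}, the constant $\beta_2$ is optimal for every $\tau$. So good PARITY gates are of no help to a formula. They do help a circuit.

\begin{mytheorem}
\label{the:circuits}
Let AND gates have noise $\epsilon$ and PARITY gates have noise $\tau$, where
\begin{equation}
\label{region}
(1-2\epsilon)(1-2\tau)(3-4\tau)>2 .
\end{equation}
Then there is a $\mu>0$ such that every Boolean function is computed by a circuit of these gates with error probability at most $1/2-\mu/4$.
\end{mytheorem}

The amplifier in this circuit is due to Brassard et al.\ \cite{B}, who treated $\tau=0$. What is new is that no formula can replace it. Condition (\ref{region}) holds for $\epsilon=\beta_2$ and $\tau\le0.059$, and for any $\epsilon<1/6$ if $\tau$ is small enough. For example, with $\epsilon=9\%$ and $\tau=5\%$, circuits compute every function, while formulas with a fixed bias compute only functions of boundedly many bits.

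One might suspect that this separation requires some gates to be better than others. Our second model treats all gates alike, and there the separation is much larger. Each gate has a \emph{stuck value}, $0$ or $1$, which is unknown to the designer and does not depend on the input. With probability $\delta$ the gate outputs this value instead of its result.

\begin{mytheorem}
\label{the:stuck}
Let every gate be stuck with probability $\delta$.
\begin{enumerate}
\item If $\delta\ge1/2$, then a function computed with bias $\Delta$ by a formula of fan-in $k\ge2$ depends on at most $k^{\lfloor1/\Delta\rfloor}$ bits.
\item If $\delta<1/2$, then formulas of some fixed fan-in compute every function with a fixed positive bias.
\item For every $c>\sqrt{\pi/2}$ there are $k_0$ and $\mu>0$ with the following property. If $k\ge k_0$ and $\delta\le1-c/\sqrt k$, then circuits of fan-in $k$ compute every function with bias $(1-\delta)\mu$. This holds even if each gate has its own two unknown error probabilities, one for each result, with sum at most $\delta$.
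\end{enumerate}
\end{mytheorem}

Thus, as the fan-in grows, the threshold tends to $1/2$ for formulas and to $1$ for circuits. The order of $1-\delta$ in part 3 is optimal by \cite{ES99}, because uniformly random stuck values give ordinary noise of rate $\delta/2$.

To our knowledge these are the first separations between the noise thresholds of circuits and formulas. They do not decide the conjecture of \cite{U} itself, in which all gates have symmetric noise at least $\beta_2$; see Section \ref{sec:discussion}.

Unknown noise has been considered before. Unger \cite{U10} studied formulas whose symmetric noise rates are chosen by an adversary. Mozeika, Saad and Raymond \cite{MSR} studied random formulas in which some gates are permanently constant. Faust, Pietrzak and Venturi \cite{FPV} used random masks against tampering that fails with some probability, with the aim of protecting secrets. Theorem \ref{the:stuck} has a counterpart in communication. A symmetrizable arbitrarily varying channel is useless for deterministic codes \cite{CN}, but can become useful with a little common randomness \cite{A}, and feedback can supply that randomness \cite{AC}. In our construction fan-out plays the role of feedback.

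\subsection{Outline of the proofs}
Both impossibility proofs start as in \cite{P}. We find a variable that enters the formula only at great depth, and compare two inputs that differ in this variable alone.

For Theorem \ref{the:formulas} we use the potential function method of \cite{U}, in the form of a distance between the two distributions of a wire. We need a distance that is increased neither by a $\beta_2$-noisy AND gate nor by a \emph{perfect} PARITY gate. We obtain it from the minimum of two quadratic functions, which makes all the inequalities short enough to check by hand (Section \ref{sec:distance}).

The circuit of Theorem \ref{the:circuits} repeatedly applies
\begin{equation}
\label{gadget}
U\oplus\big((U\oplus V)\wedge(U\oplus W)\big),
\end{equation}
which is the majority of $U,V,W$. It is essential that the three occurrences of $U$ carry the same value, including its error. Section \ref{sec:proofs} proves both theorems.

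For stuck-at faults (Section \ref{sec:stuck}), we defeat a formula by a telescoping argument. A circuit escapes by adding a random mask to the result of a gate and removing it in the next gate, which makes the noise symmetric. The difficulty is that the circuit has no random bits, and the stuck values can make any prescribed deterministic gate perfectly reliable. We therefore take the masks from noisy copies of the very bit being computed. Either these copies reveal the bit, or they contain enough randomness.

\section{Definitions}
\label{sec:defs}
A \emph{circuit} is an acyclic network of gates, fed by noiseless input bits and constants. The \emph{fan-in} of a gate is its number of input wires. A gate applies a Boolean function to these wires. We call the value of this function the gate's \emph{result}, and the value after noise its \emph{output}. All gates that read an output see the same bit. In a \emph{formula} each output is read only once, although an input bit may label many leaves.

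A gate has \emph{noise} $\epsilon\le1/2$ if its output differs from its result with probability $\epsilon$. More generally, it has \emph{error probabilities} $(\epsilon^0,\epsilon^1)$ if this happens with probability $\epsilon^b$ when the result is $b$. A gate that is stuck with probability $\delta$ has error probabilities $(\delta,0)$ or $(0,\delta)$. Different gates fail independently.

A 2-input gate that depends on both inputs is, up to negations of its inputs and result, either AND or PARITY. We call it \emph{AND-type} or \emph{PARITY-type} accordingly. The remaining gates are treated as having at most one input, and in Theorem \ref{the:formulas} they may be noiseless.

As in \cite{U}, a circuit $F$ computes $f$ with \emph{bias} $\Delta$ if
$$\PP[F(y)=1]-\PP[F(x)=1]\ge\Delta$$
whenever $f(x)=0$ and $f(y)=1$. If the noise is unknown, this must hold for every permitted assignment of error probabilities to the gates, the same assignment being used for $x$ and $y$.\footnote{For $\delta\ge1/2$ the last gate alone can make the output wrong half of the time, so bias is the meaningful notion. Alternatively one may let the last gate be perfect. Part 1 of Theorem \ref{the:stuck} then still holds, and the circuits of part 3 err with probability at most $(1-\mu)/2$.}

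We use the following consequence of Kraft's inequality. In a tree where each node has at most $k$ children, at most $k^D$ leaves have depth at most $D$. So if a formula of fan-in $k$ computes a function that depends on more than $k^D$ bits, then one of these bits labels only leaves of depth greater than $D$.

\section{Distance reduction for 2-input gates}
\label{sec:distance}
Put
$$\rho=1-2\beta_2=\frac{\sqrt7-1}2,\qquad x_0=\frac1{2\rho},$$
so that $\rho\approx0.82288$ and $\rho^2+\rho=3/2$. For a probability $a$ we write $m_a=2a-1$. Let $m_0=2x_0-1=1/\rho-1$, and
$$A=m_0^2+\frac{4m_0}\rho=\frac{31-8\sqrt7}9\approx1.09267 .$$
With $C=10/9$, define on $[-1,1]$
\begin{gather*}
\psi_1(m)=A-m^2,\qquad\psi_2(m)=C(1-m^2),\\
\psi(m)=\min\{\psi_1(m),\psi_2(m)\}.
\end{gather*}
The two parabolas meet at $\pm m_1$, where $m_1^2=8\sqrt7-21$, so $0.40<m_1<0.41$. We have $\psi=\psi_1$ for $|m|\le m_1$ and $\psi=\psi_2$ otherwise. The function $\psi$ is even and decreases in $|m|$.

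The \emph{distance} between two probabilities is
$$d(a,a')=\left|\int_{m_a}^{m_{a'}}\frac{dm}{\psi(m)}\right| .$$
It is finite on $(0,1)$, and it is at least $|a-a'|$ because $\psi<2$. Negating a wire preserves distance. Noise $\epsilon$ maps $m$ to $rm$, with $r=1-2\epsilon$. Since $\psi(rm)\ge\psi(m)$, noise does not increase distance.

\subsection{Technical Lemmas}
If the inputs of a $\beta_2$-noisy AND gate are independently $1$ with probabilities $a$ and $b$, then its output is $1$ with a probability $c$ that satisfies $m_c=\rho(2ab-1)$.

\begin{myprop}
\label{prop:and}
For all $a,b\in[0,1]$,
\begin{equation}
\label{and}
\rho\big(a\psi(m_b)+b\psi(m_a)\big)\le\psi(m_c),
\end{equation}
with equality only if $a=b=x_0$.
\end{myprop}
\begin{IEEEproof}
Let $u=\sqrt{ab}$, so that $a+b\ge2u$.

\emph{Case $|m_c|\le m_1$.} Here $\psi(m_c)=\psi_1(m_c)$, and we bound $\psi$ by $\psi_1$ on the left of (\ref{and}). We have
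\begin{multline*}
a\psi_1(m_b)+b\psi_1(m_a)\\=8ab-(4ab-A+1)(a+b).
\end{multline*}
Since $|2ab-1|\le0.41/0.82$, we have $u\ge1/2$, and the coefficient $4ab-A+1$ is positive. For fixed $u$ the expression is therefore largest at $a=b=u$, and only there.

Write $m_u=m_0+t$, where $|t|<1$. Then $2\rho u=1+\rho t$. From $\rho^2+\rho=3/2$ we get $m_c=-m_0+t+\rho t^2/2$. Put $B=A-m_0^2=4m_0/\rho$. Expanding gives
\begin{align*}
\psi_1(m_c)&=B+2m_0t+(\rho m_0-1)t^2\\
&\qquad-\rho t^3-\rho^2t^4/4,\\
2\rho u\,\psi_1(m_u)&=B+2m_0t-(2\rho m_0+1)t^2\\
&\qquad-\rho t^3 .
\end{align*}
As $\rho m_0=1-\rho$, the difference is
\begin{equation}
\label{square}
t^2\big(3(1-\rho)-\rho^2t^2/4\big).
\end{equation}
The second factor exceeds $0.53-0.17$. So the difference is positive unless $t=0$, that is, unless $u=x_0$.

\emph{Case $|m_c|>m_1$.} Now $|2u^2-1|>0.4/0.83$, so $u\le0.51$ or $u\ge0.86$. We bound $\psi$ by $\psi_2$ on the left of (\ref{and}), and use
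\begin{align*}
a\psi_2(m_b)+b\psi_2(m_a)&=4Cab(2-a-b)\\&\le8Cu^2(1-u).
\end{align*}
It remains to show that
$$H(u)=1-\rho^2(2u^2-1)^2-8\rho u^2(1-u)$$
is positive. Its derivative is $-8\rho u\,Q(u)$, where
$$Q(u)=2\rho u^2-3u+2-\rho .$$
On $[0,0.51]$ the function $Q$ decreases, and $Q(0.51)>0.07$. On $[0.86,1]$ it is negative, because it is convex and is below $-0.17$ at both ends. Hence $H\ge H(0.51)>0.005$ on the first interval, and $H\ge H(0.86)>0.16$ on the second.
\end{IEEEproof}

\begin{myprop}
\label{prop:parity}
For all $u,v\in[0,1]$,
$$u\psi(v)+v\psi(u)\le\psi(uv).$$
\end{myprop}
\begin{IEEEproof}
Assume $u\le v$ and put $p=uv$. If $p\ge m_1$, then $\psi(p)=\psi_2(p)$, and
\begin{multline*}
\psi_2(p)-u\psi_2(v)-v\psi_2(u)\\=C(1-p)(1-u)(1-v)\ge0 .
\end{multline*}
If $p<m_1$, then $\psi(p)=\psi_1(p)$, and
\begin{multline*}
\psi_1(p)-u\psi_2(v)-v\psi_1(u)\\=(1-v)\big[(C-u)(C-p)-(C^2-A)\big].
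\end{multline*}
Here $p<0.41$ and $u\le\sqrt p<0.65$. So $(C-u)(C-p)>0.32$, whereas $C^2-A<0.15$.
\end{IEEEproof}

Fix two inputs $x$ and $y$ of a formula. The \emph{distance of a wire} is the distance between its probabilities of being $1$ on $x$ and on $y$.

\begin{mylemma}
\label{lem:distance}
Consider, in a formula, an AND-type gate with noise at least $\beta_2$ or a PARITY-type gate with noise at least $\tau>0$. Let $L<\infty$ be the larger of the distances of its two input wires.
\begin{enumerate}
\item The output has distance at most $L$.
\item For each $\eta>0$ there is a $\theta<1$, depending only on $\eta$ and $\tau$, such that the output has distance at most $\theta L$ whenever $L\ge\eta$.
\end{enumerate}
\end{mylemma}
\begin{IEEEproof}
Negations and additional noise do not increase distance. We may therefore assume that the gate is AND with noise $\beta_2$, or PARITY with noise $\tau$. Its two input wires are independent, both on $x$ and on $y$. During one unit of time, move their probabilities $a$ and $b$ from their values on $x$ to their values on $y$, each at constant speed in the distance $d$. Then
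$$|\dot m_a|\le L\psi(m_a),\qquad|\dot m_b|\le L\psi(m_b).$$
The distance of the output is at most $\int_0^1|\dot m_c|/\psi(m_c)$, where $c$ is the output probability along this path.

For PARITY, $m_c=-rm_am_b$ with $r=1-2\tau$. Proposition \ref{prop:parity} gives
$$|\dot m_c|\le rL\,\psi(m_am_b)\le rL\,\psi(m_c).$$
So both parts hold with $\theta=r$.

For AND, $\dot m_c=\rho(a\dot m_b+b\dot m_a)$. The integrand is thus at most $L\,G(a,b)$, where $G$ is the left side of (\ref{and}) divided by the right side. Since $G\le1$, part 1 follows. The function $G$ is continuous on $[0,1]^2$ and is less than $1$ except at $(x_0,x_0)$. So it is at most some $\theta_0<1$ on the compact set where $a$ or $b$ is at distance at least $\eta/4$ from $x_0$. If $L\ge\eta$, the faster of $a$ and $b$ is within $\eta/4$ of $x_0$ for at most half of the time. Part 2 follows with $\theta=(1+\theta_0)/2$, and we take the larger of the two values of $\theta$.
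\end{IEEEproof}

\section{Proofs of Theorems \ref{the:formulas} and \ref{the:circuits}}
\label{sec:proofs}
\begin{IEEEproof}[Proof of Theorem \ref{the:formulas}]
Let the depth of a wire be the number of AND-type and PARITY-type gates between it and the output of the formula. Suppose that $f$ depends on more than $2^D$ bits. Then it depends on a bit all of whose leaves have depth greater than $D$. Choose $x$ and $y$ that differ only in this bit and satisfy $f(x)=0$, $f(y)=1$.

The output of an AND-type or PARITY-type gate has $|m|\le\max\{\rho,1-2\tau\}<1$. Its distance is therefore at most some finite $L_0=L_0(\tau)$. A leaf of depth at most $D$ has distance $0$, and a gate with at most one input does not increase distance. So every wire of depth at most $D$ has distance at most $L_0$.

Let $\theta$ be given by Lemma \ref{lem:distance} for $\eta=\Delta/2$. By downward induction on $j\le D$, the lemma shows that each wire of depth $j$ has distance at most
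$$\max\{\Delta/2,\ \theta^{D-j}L_0\}.$$
The output wire has distance at least $\Delta$. Hence $\theta^DL_0\ge\Delta$, which bounds $D$ in terms of $\Delta$ and $\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{the:circuits}]
Put $r=1-2\tau$ and $\kappa=1-2\epsilon$. Say that a wire has \emph{advantage} $\alpha$ for a bit if it equals that bit with probability $(1+\alpha)/2$.

Build (\ref{gadget}) from three PARITY gates and one AND gate, all three occurrences of $U$ being the same wire. Encode $0$ as $+1$ and $1$ as $-1$. Then PARITY is multiplication, and the AND of $S$ and $S'$ is $(1+S+S'-SS')/2$. Each gate multiplies its result by an independent sign, whose mean is $r$ or $\kappa$. Since $U^2=1$, the output has mean
$$\tfrac{r\kappa}2\,\EE\big[U+rV+rW-r^2UVW\big].$$
If $U,V,W$ are independent and have advantage $\alpha$ for the same bit, the output therefore has advantage
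$$M(\alpha)=\gamma\alpha-\tfrac12\kappa r^3\alpha^3,\quad\gamma=\tfrac12r\kappa(1+2r).$$
Condition (\ref{region}) says that $\gamma>1$. The map $M$ is increasing on $[0,1]$, because $1+2r-3r^2\ge0$. It has one positive fixed point $\mu\le1$, and $M(\alpha)>\alpha$ for $0<\alpha<\mu$. So there is a $T$ such that $T$ iterations of $M$ raise every advantage of at least $r\kappa\mu^2/4$ to at least $\mu/2$.

We show by induction on $n$ that every function $f$ of $n$ bits has a circuit with advantage at least $\mu/2$ on every input. For $n=0$ we use a constant. Otherwise write $f=f_0\oplus(x_n\wedge g)$, where $f_0$ and $g$ are functions of the first $n-1$ bits. Take disjoint circuits for $f_0$ and $g$, and add one AND gate and one PARITY gate. As $x_n$ is noiseless, the AND gate has advantage at least $\kappa\mu/2$. The PARITY gate then has advantage at least $r\kappa\mu^2/4$ for $f$. Feeding $3^T$ disjoint copies of this circuit into a tree of $T$ levels of (\ref{gadget}) restores the advantage $\mu/2$.
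\end{IEEEproof}

\section{Stuck-at faults}
\label{sec:stuck}
\subsection{Technical Lemmas}
For the bound on formulas we allow the stuck value of a gate to be $1$ with any probability $s\in[0,1]$, independently for different gates. This amounts to averaging over assignments of stuck values. A formula with bias $\Delta$ therefore keeps that bias under all such choices. If the result of a gate is $1$ with probability $p$, its output is $1$ with probability $(1-\delta)p+\delta s$.

Fix inputs $x$ and $y$. Let $p$ and $p'$ be the probabilities that the \emph{result} of a gate is $1$ on $x$ and on $y$, and call $|p'-p|$ the \emph{gap} of the gate. It depends only on the parameters $s$ of the gates strictly below it.

\begin{mylemma}
\label{lem:chain}
Let $\delta\ge1/2$ and let $j\ge1$ be an integer. Suppose that each input of a gate $G$ in a formula is either a leaf with the same value on $x$ and $y$, or a gate with gap at most $1/j$. Then the parameters $s$ of these gates can be chosen so that $G$ has gap at most $1/(j+1)$.
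\end{mylemma}
\begin{IEEEproof}
For a gate feeding $G$, put $e=(1-\delta)(p'-p)$. Let $s_0=0$ if $e\ge0$, and $s_0=1$ otherwise. The numbers $s_l=s_0+le/\delta$, for $0\le l\le j$, lie in $[0,1]$ because $j|e|\le\delta$. With parameter $s_l$, the gate outputs $1$ with probability $q_l$ on $x$ and $q_{l+1}$ on $y$, where
$$q_l=(1-\delta)p+\delta s_0+le .$$
Let $R_l$ be the probability that the result of $G$ is $1$ when each gate feeding it is independently $1$ with its own probability $q_l$. If each of these gates uses its own $s_l$, then the signed gap of $G$ is $R_{l+1}-R_l$.

These $j+1$ signed gaps add up to a number in $[-1,1]$. So either one of them has absolute value at most $1/(j+1)$, or two of them have opposite signs. In the second case the gap vanishes somewhere on the segment between the two parameter choices.
\end{IEEEproof}

For circuits we need a gadget that we call a \emph{link}. It consists of $N$ gates, in three blocks $B_1,B_2,B_3$ of sizes $\ell$, $\ell$ and $n=N-2\ell$, where $\ell=\lfloor N^{2/3}\rfloor$. Gate $i$ computes a bit $X_i$ from wires outside the link. Its result is $X_i\oplus M_i$, and its output is called $Y_i$. The \emph{masks} $M_i$ are zero on $B_1$, and on the other blocks they are
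$$M_{B_2}=g(Y_{B_1}),\qquad M_{B_3}=h(Y_{B_1},Y_{B_2}),$$
for two fixed functions $g$ and $h$. Each gate thus reads at most $2\ell$ wires to find its mask.

The unmasked outputs $Z_i=Y_i\oplus M_i$ are functions of $Y$. A block $B_1$ or $B_2$ \emph{votes for} $b$ if at least $0.9\ell$ of its bits $Z_i$ equal $b$. The \emph{decoder} is the following function of $Y$. If $B_1$ and $B_2$ vote for the same bit, it returns that bit. Otherwise it returns the majority of the $Z_i$ in $B_3$, breaking ties arbitrarily.

Let $\Phi$ be the standard normal distribution function.

\begin{mylemma}
\label{lem:link}
Fix $c,\eta>0$ and $0<\mu\le1$. For all large $N$ there are functions $g,h$ with the following property. Suppose that each gate of the link has $\epsilon^0+\epsilon^1\le1-c/\sqrt N$. Suppose also that the $X_i$ are independent of each other and of the noise in the link, and that $\PP[X_i=w]\ge(1+\mu)/2$ for all but at most one $i$. Then the decoder returns $w$ with probability at least $\Phi(c\mu)-\eta$.
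\end{mylemma}
\begin{IEEEproof}
Put $\sigma=c/\sqrt N$. Given the earlier blocks, the $Z_i$ in a block are independent. If $M_i=t$, then $Z_i=w$ with probability
$$\pi_i(t)=\epsilon_i^{w\oplus t\oplus1}+\PP[X_i=w]\,(1-\epsilon_i^0-\epsilon_i^1).$$
So all but at most one $i$ satisfy
\begin{equation}
\label{profile}
\pi_i(t)\ge\frac\sigma2,\qquad\frac{\pi_i(0)+\pi_i(1)}2\ge\frac{1+\sigma\mu}2 .
\end{equation}
For given $g$ and $h$, the law of $Y$ is determined by $w$ and the numbers $\pi_i(t)$, which we call the \emph{profile}. Rounding each $\pi_i(t)$ up to a multiple of $N^{-2}$ preserves (\ref{profile}). It changes the law of $Y$ by at most $1/N$ in total variation, as one sees by coupling the gates in order. It thus suffices to treat the $e^{O(N\log N)}$ rounded profiles that satisfy (\ref{profile}) for all but at most one $i$.

\emph{Misleading patterns are individually unlikely.} If a block does not vote for $w$, then more than $\ell/10$ of its $Z_i$ differ from $w$. By (\ref{profile}), any particular value of the block with this property has probability at most
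$$\lambda=(1-\sigma/2)^{\ell/10-1}=e^{-\Omega(N^{1/6})},$$
also when we condition on the earlier block.

\emph{Random masks.} Let $P(z)\in[0,\lambda]$ be weights with sum at most $1$, and let $\varphi$ be a function from mask vectors to $[0,1]$. Choose a uniform mask vector $t_z$ independently for each $z$. Since $\sum_zP(z)^2\le\lambda$, Hoeffding's inequality gives
\begin{equation}
\label{sample}
\sum_zP(z)\varphi(t_z)\le\EE\varphi+1/N,
\end{equation}
except with probability $\exp(-2/(N^2\lambda))$. This probability is doubly exponentially small. So if $P$ and $\varphi$ depend only on the rounded profile, one choice of the $t_z$ satisfies (\ref{sample}) for all rounded profiles at once.

\emph{Choice of $g$.} Let $z$ range over the values of $Y_{B_1}$. Let $P(z)$ be the probability of $z$ if $z$ votes for $1-w$, and $0$ otherwise. Let $\varphi(t)$ be the probability that $B_2$ votes for $1-w$ under the masks $t$. Under uniform masks the $Z_i$ are independent, and by (\ref{profile}) all but at most one of them equal $w$ with probability at least $1/2$. So $\EE\varphi=e^{-\Omega(\ell)}$. Setting $g(z)=t_z$ as in (\ref{sample}), both blocks vote for $1-w$ with probability $o(1)$.

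\emph{Choice of $h$.} With $g$ fixed, let $z$ range over the values of $(Y_{B_1},Y_{B_2})$. Let $P(z)=0$ if both blocks vote for $w$, and let $P(z)$ be the probability of $z$ otherwise. Let $\varphi(t)$ be the probability that at most half of the $Z_i$ in $B_3$ equal $w$ under the masks $t$. By (\ref{profile}) and the central limit theorem,
\begin{align*}
\EE\varphi&\le\PP\big[\mathrm{Bin}\big(n-1,\tfrac{1+\sigma\mu}2\big)\le\tfrac n2\big]\\
&=\Phi(-c\mu)+o(1).
\end{align*}
Set $h(z)=t_z$ as in (\ref{sample}).

The decoder errs only if both blocks vote for $1-w$, or if they do not both vote for $w$ and at most half of $B_3$ equals $w$. We have bounded these two events by $o(1)$ and $\Phi(-c\mu)+o(1)$, uniformly in the profile.
\end{IEEEproof}

The constructions also use a simple observation.

\begin{myfact}
\label{fact:separate}
On a set $S\subseteq\{0,1\}^\nu$, every function agrees with a function of at most $|S|-1$ of the coordinates.
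\end{myfact}
\begin{IEEEproof}
Select coordinates one at a time, each separating two points of $S$ that the earlier ones do not separate. Each step increases the number of classes of points, so at most $|S|-1$ steps separate all of $S$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{the:stuck}}
\begin{IEEEproof}
\emph{Part 1.} Let $D=\lfloor1/\Delta\rfloor$, and suppose that $f$ depends on more than $k^D$ bits. Give the last gate level $0$, the gates feeding it level $1$, and so on. Then $f$ depends on a bit that feeds only gates of level at least $D$. Choose $x$ and $y$ that differ only in this bit and satisfy $f(x)=0$, $f(y)=1$.

Gates of level $D$ have gap at most $1$. Apply Lemma \ref{lem:chain} at levels $D-1,\dots,0$ in turn. Each gate feeds only one other gate, so the choices do not conflict. The last gate ends up with gap at most $1/(D+1)<\Delta$, and its own noise cannot increase this. That is a contradiction.

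\emph{Part 3.} Fix $c'$ with $\sqrt{\pi/2}<c'<c$. The function $2\Phi(c'\mu)-1$ of $\mu$ has slope $c'\sqrt{2/\pi}>1$ at zero. So we can fix $\mu,\eta>0$ with
$$\Phi(c'\mu)-\eta\ge(1+\mu)/2 .$$
Let $N=\lceil(c'/c)^2k\rceil$. Then $1-\delta\ge c'/\sqrt N$. For large $k$ we have $N+2\ell\le k$, and Lemma \ref{lem:link} applies with $c'$ in place of $c$.

A \emph{source} for $f$ on a set $S$ of inputs is a network of gates together with a Boolean function of at most $N$ of its wires or input bits. For each $x\in S$ and all permitted error probabilities, this function must equal $f(x)$ with probability at least $(1+\mu)/2$. We construct a source on every $S$ by induction on $|S|$, following the interpolation argument of Baker and Pixley \cite{BP}.

If $|S|\le N$, Fact \ref{fact:separate} gives a source with no gates and no errors. Otherwise pick distinct points $x^1,\dots,x^N\in S$. For each $i$ take a source on $S\setminus\{x^i\}$, using disjoint sets of gates. Add a link in which $X_i$ is the function of the $i$-th source. Its gates have fan-in at most $N+2\ell\le k$.

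For a fixed $x\in S$ the $X_i$ are independent, and all but at most one of them equal $f(x)$ with probability at least $(1+\mu)/2$. By Lemma \ref{lem:link}, the resulting network with the decoder of the link is a source on $S$.

Finally take a source on the set of all inputs, and let the last gate compute its function. This gate outputs $1$ with probability $\epsilon^0+(1-\epsilon^0-\epsilon^1)p$, where $p$ is the probability that its result is $1$. The bias is therefore at least $(1-\delta)\mu$.

\emph{Part 2.} Choose $e>0$ with $p^*=(1-\delta)(1-e)>1/2$. Choose an odd $k$ so large that the majority of $k$ independent bits is correct with probability at least $1-e$ whenever all but one of them are correct with probability at least $p^*$. Repeat the induction of part 3 with $N=k$, no masks, majority as the decoder, and success probability $1-e$. No gate is read twice, so this yields a formula. Its bias is at least $(1-\delta)(1-2e)>0$.
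\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}
We have seen two reasons why reusing a noisy value can be better than recomputing it. In (\ref{gadget}), an error cancels against itself. In a link, errors become random bits that are shared between gates. In both cases a tight bound for formulas fails for circuits.

We have not settled the conjecture of \cite{U}. At $\epsilon=\tau=\beta_2$ the amplifier (\ref{gadget}) has gain $\gamma\approx0.896$, which is too small. Our results do restrict how the conjecture could be proved. For formulas any positive noise on the PARITY gates suffices, but for circuits the statement is false at $\tau=0.059$. A proof would have to use the size of the PARITY noise, and could not simply transfer the bound from formulas to circuits.

The conjecture of \cite{SWH}, that circuits cannot pass $\epsilon=1/6$, also remains open, although $1/6$ is not the threshold for formulas in that model. For stuck-at faults, the critical value of $k(1-\delta)^2$ for circuits lies asymptotically between $1$ and $\pi/2$. A construction below $\pi/2$ would also go beyond the formula threshold for ordinary symmetric noise. We have made no attempt to keep our circuits small.

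\subsection{Choice of potential function}
The function $1/\psi$ plays the role of the potential $q$ in \cite{U}. The inner parabola $\psi_1$ is fitted to the AND gate: the constant $A$ is the one that removes the linear term in $t$ and leaves (\ref{square}). The outer parabola $\psi_2$ gives the log-odds distance, which a perfect PARITY gate never increases.

Neither parabola is enough alone. The first violates Proposition \ref{prop:parity} near $u=v=1$. The second narrowly violates Proposition \ref{prop:and}, as $H(0.57)<0$. Their minimum works because each is needed at the output of a gate only where it is valid, while either may be used at the inputs. In particular, this gives a proof of the theorem of \cite{U} that needs no computer.

\begin{thebibliography}{99}
\bibitem{A} R.~Ahlswede. Elimination of correlation in random codes for arbitrarily varying channels. \emph{Z. Wahrsch. Verw. Gebiete}, 44, 1978.

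\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar. Common randomness in information theory and cryptography, Part II: CR capacity. \emph{IEEE Trans. Inform. Theory}, 44(1), 1998.

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.}, 143, 1975.

\bibitem{B} G.~Brassard, H.~Buhrman, N.~Linden, A.~A. M\'ethot, A.~Tapp, and F.~Unger. Limit on nonlocality in any world in which communication complexity is not trivial. \emph{Phys. Rev. Lett.}, 96:250401, 2006.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan. The capacity of the arbitrarily varying channel revisited: positivity, constraints. \emph{IEEE Trans. Inform. Theory}, 34(2), 1988.

\bibitem{EP} W.~Evans and N.~Pippenger. On the maximum tolerable noise for reliable computation by formulas. \emph{IEEE Trans. Inform. Theory}, 44(3), 1998.

\bibitem{ES99} W.~Evans and L.~Schulman. Signal propagation and noisy circuits. \emph{IEEE Trans. Inform. Theory}, 45(7), 1999.

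\bibitem{ES03} W.~Evans and L.~Schulman. On the maximum tolerable noise of $k$-input gates for reliable computation by formulas. \emph{IEEE Trans. Inform. Theory}, 49(11), 2003.

\bibitem{FPV} S.~Faust, K.~Pietrzak, and D.~Venturi. Tamper-proof circuits: how to trade leakage for tamper-resilience. In \emph{Proc. ICALP}, 2011.

\bibitem{F} T.~Feder. Reliable computation by networks in the presence of noise. \emph{IEEE Trans. Inform. Theory}, 35(3), 1989.

\bibitem{HW} B.~Hajek and T.~Weller. On the maximum tolerable noise for reliable computation by formulas. \emph{IEEE Trans. Inform. Theory}, 37(2), 1991.

\bibitem{MSR} A.~Mozeika, D.~Saad, and J.~Raymond. Noisy random Boolean formulae: a statistical physics perspective. arXiv:1003.3806, 2010.

\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In \emph{Automata Studies}. Princeton University Press, 1956.

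\bibitem{P} N.~Pippenger. Reliable computation by formulas in the presence of noise. \emph{IEEE Trans. Inform. Theory}, 34(2), 1988.

\bibitem{SWH} N.~Shutty, M.~Wootters, and P.~Hayden. Tight limits on nonlocality from nontrivial communication complexity; a.k.a.\ reliable computation with asymmetric gate noise. In \emph{Proc. FOCS}, 2020. arXiv:1809.09748.

\bibitem{U} F.~Unger. Noise threshold for universality of 2-input gates. \emph{IEEE Trans. Inform. Theory}, 54(8), 2008. arXiv:0711.0351.

\bibitem{U10} F.~Unger. Better gates can make fault-tolerant computation impossible. ECCC Report TR10-164, 2010.
\end{thebibliography}

\end{document}
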